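\documentclass[1p]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}

\begin{document}

\title{On antimagic labellings of large oriented graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An oriented graph with $m$ arcs is \textit{antimagic} if its arcs can be bijectively labelled with $1,\ldots,m$ so that the sum of the labels entering a vertex minus the sum of the labels leaving it is different for every vertex. In 2010 Hefetz, M\"utze and Schwartz conjectured that every connected graph has an antimagic orientation. They also asked whether all orientations of connected graphs of order at least $4$ are antimagic. We settle both problems for graphs of sufficiently large order, by proving that all but finitely many connected oriented graphs are antimagic. This was previously known for graphs of at least logarithmic minimum degree. One step uses an iterated rounding of fractional weights, which for an oriented graph of any order yields a labelling with no sum shared by more than $200$ non-isolated vertices.
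\end{abstract}

\maketitle

\section{Introduction}

A \textit{labelling} of a graph with $m$ edges is a bijection from its edge set to $[m]=\{1,\ldots,m\}$. It is \textit{antimagic} if the sums of the labels incident with the vertices are pairwise distinct. This notion is due to Hartsfield and Ringel~\cite{HR}. Alon, Kaplan, Lev, Roditty and Yuster~\cite{AKLRY} found such labellings for graphs of at least logarithmic minimum degree, and Eccles~\cite{Eccles} for connected graphs whose average degree exceeds an absolute constant. Minimum degree $7$ has recently been shown to suffice, even in the presence of vertex weights~\cite{Seven}.

Hefetz, M\"utze and Schwartz~\cite{HMS} carried the concept over to \textit{oriented graphs}, that is, orientations of simple graphs. Here the \textit{sum} of a vertex is the total of the labels entering it minus the total of the labels leaving it. An oriented graph is \textit{antimagic} if some labelling makes all sums distinct. They posed the following two problems, in which connectivity refers to the underlying graph.

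\begin{conjecture}[\cite{HMS}]\label{ConjHMS}
Every connected graph has an antimagic orientation.
\end{conjecture}

\begin{problem}[\cite{HMS}]\label{ProbHMS}
Is every connected oriented graph of order at least $4$ antimagic?
\end{problem}

The restriction on the order excludes the directed path and the directed cycle on three vertices. Towards Problem~\ref{ProbHMS}, the same authors handled stars, wheels, complete graphs and regular graphs of odd degree, and proved the following.

\begin{theorem}[\cite{HMS}]
There is a constant $C$ such that every orientation of a graph of order $n$ and minimum degree at least $C\log n$ is antimagic.
\end{theorem}

More is known when the orientation may be chosen. Shan~\cite{Shan} confirmed Conjecture~\ref{ConjHMS} for graphs of minimum degree at least $33$ and for bipartite graphs without vertices of degree $0$ or $2$. The number $33$ drops to $13$ if one applies the result of~\cite{Seven} to a maximum cut. Other known cases include graphs of very large maximum degree~\cite{Yang}, graphs with a dominating clique~\cite{AlTaweel} and certain forests~\cite{ShanYu}. For all connected graphs, the conjecture holds if $\lfloor 2n/3\rfloor$ additional labels are allowed~\cite{BBJLR}. We remove every assumption other than large order.

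\begin{theorem}\label{Main}
There exists $n_0$ such that every connected oriented graph of order at least $n_0$ is antimagic. In particular, Conjecture~\ref{ConjHMS} holds for all graphs of order at least $n_0$.
\end{theorem}

In one step we adapt the method used by P\k{e}ka{\l}a and Przyby{\l}o~\cite{PP} for majority edge-colourings. They split edge sets repeatedly, by rounding constant weights with a lemma of Alon and Wei~\cite{AW} and by fixing colours one binary digit at a time. Each halving halves the earlier errors too, so the total error stays bounded. In Section~\ref{SecRound} we apply this to the binary digits of labels.

In Section~\ref{SecFew} the resulting theorem spreads out the sums at the leaves of a spanning tree, which allows us to construct a fractional antimagic labelling of the tree. We round it by a theorem of Kahn~\cite{Kahn} and remove the remaining conflicts by exchanging labels. A difficulty specific to a prescribed orientation is that labels cancel, so the sums of the leaves cannot simply be kept below all the others. We separate them by a random set in Section~\ref{SecFew}, and by divisibility in Section~\ref{SecGeneral}, where Theorem~\ref{Main} is proved. The last section lists what remains open.

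Reserving a structure for final corrections is the absorption principle of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. Exchanges of labels and reserved residue classes appear in~\cite{Eccles}, and random sequential labellings of trees in~\cite{AAGH}.

\section{Labellings with few repeated sums}\label{SecRound}

Put $\chi(v,e)=1$ if the arc $e$ enters the vertex $v$, $\chi(v,e)=-1$ if it leaves $v$, and $\chi(v,e)=0$ otherwise. We shall allow integer \textit{weights} $w(v)$ on the vertices, which are zero unless mentioned. The \textit{sum} of $v$ under a possibly partial assignment of labels $f$ is
\[ s(v)=w(v)+\sum_e\chi(v,e)f(e), \]
where $e$ ranges over the arcs labelled so far.

\begin{theorem}\label{Repeats}
Let $H$ be an oriented graph with $m$ arcs and arbitrary integer weights. Its arcs can be bijectively labelled with any $m$ consecutive integers so that no integer is the sum of more than $200$ non-isolated vertices.
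\end{theorem}

We need a variant of the rounding lemma from~\cite{AW,PP} in which some sums are preserved exactly. Constraints are released as in the argument of Beck and Fiala~\cite{BF}.

\begin{lemma}\label{Rounding}
Let a finite set $E$ be partitioned into classes, and let some subsets of $E$, called cells, cover each element at most twice. Suppose that $z:E\to[0,1]$ has an integer sum on each class. Then there is $x:E\to\{0,1\}$ which has the same sum as $z$ on each class, and whose sum on each cell differs from that of $z$ by at most $4$.
\end{lemma}

\begin{proof}
Start with $x=z$, and suppose that exactly $k>0$ values of $x$ are not integers. At most $k/2$ classes contain such a value, since no class contains exactly one. At most $2k/5$ cells contain five or more. Preserving the sums on these classes and cells imposes fewer than $k$ linear equations on the $k$ values. We may therefore move along a line of solutions until another value reaches $0$ or $1$. Repeat this until $x$ is integral. The sum on a cell starts changing only when at most four of its values are not integers.
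\end{proof}

\begin{proof}[Proof of Theorem~\ref{Repeats}]
We first treat a problem about sequences.

\begin{claim}\label{Digits}
For any integers $p_j,p'_j$, $j\in[k]$, there is a bijection $g:[k]\to\{0,\ldots,k-1\}$ such that no integer occurs more than $50$ times in either of the sequences $(p_j+g(j))_j$ and $(p'_j+g(j))_j$.
\end{claim}

\begin{proof}
Let $2^J\le k<2^{J+1}$. For $i=0,\ldots,J$ we fix the remainder $g_i(j)$ of $g(j)$ modulo $2^i$, so that each remainder occurs as often as it does in $\{0,\ldots,k-1\}$. Let $d_i$ be the largest number of terms of one of the sequences $(p_j+g_i(j))$, $(p'_j+g_i(j))$ which are congruent modulo $2^i$. Thus $d_0=k$.

For $i<J$, take the level sets of $g_i$ as classes. A class has some size $n\ge2^{J-i}$, and $\lfloor n/2\rfloor$ of its members must get $1$ as their next digit. Let $z=\lfloor n/2\rfloor/n$ on this class. Both $z$ and $1-z$ are at most $(1+2^{i-J})/2$. As cells take the level sets of $p_j+g_i(j)$ modulo $2^{i+1}$, and those of $p'_j+g_i(j)$. Apply Lemma~\ref{Rounding} and put $g_{i+1}=g_i+2^ix$.

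The terms which now have a given residue modulo $2^{i+1}$ come from the members of one cell with $x=0$ and the members of another with $x=1$. These two cells have at most $d_i$ members together. Hence $d_{i+1}\le(1+2^{i-J})d_i/2+8$, and
\[ d_J\le\Big(\frac{k}{2^J}+16\Big)\prod_{j\ge1}(1+2^{-j})\le18\mathrm e<50. \]
Any bijection with remainders $g_J$ is as required.
\end{proof}

A minimal set of arcs covering the non-isolated vertices is a forest of stars. Let $F_2$ contain one arc of each star, and let $F_1$ be the rest of the forest. Reserve an interval of labels for each $F_i$, and label the other arcs arbitrarily. Every arc of $F_1$ has an end incident with no other arc of the forest. The sum of this end has the form $\pm(p_j+g(j))$, so by Claim~\ref{Digits} we can label $F_1$ with no value taken by more than $100$ of these ends. The remaining non-isolated vertices are the ends of the matching $F_2$. We apply Claim~\ref{Digits} again, with one sequence for its heads and the other for its tails.
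\end{proof}

\section{Graphs with not too many leaves}\label{SecFew}

A \textit{leaf} is a vertex of degree $1$, and its arc is \textit{pendant}. The other vertices are \textit{inner}. We shall need a weighted result, and weights create an obstruction. Call a pair of vertices $(h,z)$ \textit{rigid} if $\chi(z,e)-\chi(h,e)=1$ for every arc $e$. This happens, for instance, in a union of directed paths of length two from $h$ to $z$. The following is immediate.

\begin{observation}\label{Rigid}
If $(h,z)$ is a rigid pair in an oriented graph with $m$ arcs, then $s(z)-s(h)=w(z)-w(h)+m(m+1)/2$ for every labelling.
\end{observation}

\begin{theorem}\label{Weighted}
For every $\sigma_0\in(0,1]$ there is $N_0$ with the following property. Let $D$ be a connected oriented graph with at least $N_0$ inner vertices and with $M$ arcs, at least $\sigma_0M$ of which are not pendant. Let $w$ be integer weights vanishing on the leaves. Then $D$ has a labelling in which any two vertices have distinct sums, unless they form a rigid pair.
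\end{theorem}

We use the inequalities of Azuma and McDiarmid, Kakutani's fixed point theorem, and the following result. A \textit{fractional matching} of a hypergraph is a nonnegative weighting of its edges with total at most $1$ at each vertex.

\begin{theorem}[{\cite[Theorem 1.2]{Kahn}}]\label{KahnThm}
For all $k$ and $\varepsilon>0$ there is $\rho>0$ such that the following holds. Suppose that a hypergraph with edges of size at most $k$ has a fractional matching of total weight $W$, in which the edges containing any two given vertices have total weight less than $\rho$. Then it has a matching of size at least $(1-\varepsilon)W$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{Weighted}]
Put $\delta=10^{-6}\sigma_0^2$ and $\eta=(\delta\sigma_0/2)^5/4$. Choose further constants, from right to left, so that
\[ 1/N_0\ll\varepsilon\ll\gamma\ll\theta\ll\eta. \]
Let $T$ be a spanning tree of the graph induced by the inner vertices, and let $N$ be its number of arcs. Note that $M\le N^2/\sigma_0$. Asymptotic notation refers to $N\to\infty$, with $\sigma_0,\varepsilon,\gamma,\theta$ fixed. An integer is \textit{relevant} if it is within $10M^2$ of $0$ or of some $\pm w(v)$. There are $N^{O(1)}$ relevant integers.

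\medskip\noindent\textit{Arcs reserved for exchanges.}
The tree $T$ is a union of subtrees $T_0,T_1$ with a single common vertex $r$ and with $k_0,k_1$ arcs, where $\gamma N\le k_0\le3\gamma N$. To see this, root $T$ anywhere, take a deepest vertex $r$ with at least $\gamma N$ proper descendants, and collect branches below it one at a time. From now on $T$ is rooted at $r$. For $v\ne r$, let $h(v)$ be its parent and $e_v$ the arc joining them.

At least $k_0/2$ vertices $v$ of $T_0-r$ have at most one child. For each of them, let $g_v$ be the arc to its child if there is one, and otherwise any arc at $v$ outside $T$. The arcs $g_v$ form a $3$-colourable graph, as none of its subgraphs has more arcs than vertices. We can thus select at least $k_0/24$ of these vertices so that:
\begin{itemize}
\item no arc $g_v$ joins two of them;
\item their depths have the same parity;
\item $\chi(v,e_v)$ is the same for all of them.
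\end{itemize}
Reversing all arcs and negating $w$ if necessary, we assume that $e_v$ enters $v$ for each selected $v$. Group the selected vertices into \textit{families} according to their parents. There are two cases.
\begin{enumerate}
\item[(A)] Some family has at least $\theta k_0$ members. Let $I_1$ be this family and $I_2=\emptyset$.
\item[(B)] All families are smaller. Discard the family with parent $r$, if there is one. Take families in non-increasing order of size until their union $I_1$ has at least $\theta k_0$ members, and let $I_2$ be the union of the others. Then $|I_1|<2\theta k_0$ and $|I_2|\ge k_0/30$.
\end{enumerate}
Put $I=I_1\cup I_2$ and $E_0=E(T_0)\cup\{g_v:v\in I\}$. The only arcs of $E_0$ at a vertex $v\in I$ are $e_v$ and $g_v$.

\medskip\noindent\textit{Sets of labels and sums.}
Let $B$ be the set of childless vertices of $T_1$. For each vertex of $B$ incident with no pendant arc and no arc of $E_0$, choose an arc at it outside $T$. These arcs form a set $E_1$ with $|E_1|\le N$. Let $E_2$ be the set of pendant arcs outside $E_0$. Put $M'=M-|E_1|$ and $\sigma=1-|E_2|/M'$. As $E_1$ contains at most half of the non-pendant arcs, $\sigma\ge\sigma_0/2$. Let $\sigma_1=(1-2\delta)\sigma$.

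\begin{claim}\label{Sets}
There is a set $S=-S\subseteq\mathbb Z$ with $|S\cap[M']|=\sigma M'$, and a partition $S=S_0\cup S_1\cup R$, with the following properties.
\begin{itemize}
\item[(i)] Let $\varphi_0,\ldots,\varphi_j$, $0\le j\le3$, be affine functions with slopes in $\{-1,1,2\}$ and relevant constant terms, where $\varphi_i\ne\varphi_0$ for $i\ge1$. Then at least $2\eta N$ numbers $\xi\in S\cap[N]$ satisfy $\varphi_0(\xi)\in S_0$ and $\varphi_1(\xi),\ldots,\varphi_j(\xi)\in R$.
\item[(ii)] Let $\psi$ be $\mathbf 1_S-\sigma$ or $\mathbf 1_{S_1}-\sigma_1$. For every interval $J\subseteq[1,3N/\sigma]$, all distinct relevant $t,t'$ and $\chi=\pm1$,
\[ \Big|\sum_{\xi\in J}\psi(\xi)\Big|\le N^{2/3},\qquad
\Big|\sum_{\xi\in J}\psi(t+\chi\xi)\psi(t'+\chi\xi)\Big|\le N^{2/3}. \]
\end{itemize}
\end{claim}

\begin{proof}
Put each set $\{y,-y\}$ into $S$ independently with probability $\sigma$. Then place each element of $S$ independently in $S_0$, $S_1$ or $R$, with probabilities $\delta$, $1-2\delta$ and $\delta$. In (i), all but $O(1)$ numbers $\xi\in[N]$ satisfy the conditions with probability at least $(\delta\sigma)^5\ge4\eta$. The sums in (ii) have expectation $O(1)$.

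Each quantity in question depends on the outcomes for $O(N)$ sets $\{y,-y\}$, and each outcome affects it by $O(1)$. By McDiarmid's inequality and the union bound, (i) or (ii) fails with probability $\exp(-\Omega(N^{1/3}))$. Finally, $\sigma M'$ is the most likely value of $|S\cap[M']|$, so it has probability at least $1/(M'+1)$.
\end{proof}

Let $\Lambda$ consist of the $|E(T)\cup E_0|$ smallest elements of $S\cap[M']$, and let $L=\max\Lambda$. Then $N\le|\Lambda|\le2N$, and $N\le L\le3N/\sigma$ by (ii). We allot $\Lambda$ to $E(T)\cup E_0$, the set $[M]\setminus[M']$ to $E_1$, and $[M']\setminus S$ to $E_2$. The leaves incident with $E_2$ will thus have distinct sums outside $S$.

Label the arcs in none of these sets arbitrarily with the remaining labels. Next label $E_1$ by Theorem~\ref{Repeats}, using the current sums as weights. Now choose one arc of $E_2$ at each vertex of $B$ which has one, and label the rest of $E_2$ arbitrarily. To the chosen arcs entering $B$ assign increasing labels, in non-decreasing order of the current sums of their heads. These heads get distinct sums. Treat the chosen arcs leaving $B$ symmetrically. No sum is now shared by more than $202$ of the vertices of $B$ not incident with $E_0$.

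\medskip\noindent\textit{Labelling the reserved arcs.}
The \textit{owner} of an arc of $T_0$ is its end farther from $r$. The owner of an arc $g_v\notin E(T)$ is its end other than $v$. Fix an order of $E_0$ which begins with the arcs outside $T$ and continues through $T_0$ from the bottom up. In this order, give each arc a label chosen uniformly among the unused elements of $\Lambda$ for which:
\begin{itemize}
\item the new sum of the owner lies in $S_0$;
\item the new sums of both ends differ from all values recorded earlier.
\end{itemize}
Then record the new sums of both ends.

Used labels and recorded values exclude at most $10k_0\le\eta N$ labels. By Claim~\ref{Sets}(i), the process can be completed, and at each step every label has conditional probability at most $1/(\eta N)$. Moreover:
\begin{itemize}
\item[$(*)$] up to three affine functions of the current label, as in Claim~\ref{Sets}(i) and different from the function giving the owner's sum, all take values in $R$ with conditional probability at least $\eta/2$.
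\end{itemize}

Let $s_0$ denote the sums at the end of the process, when only $T_1$ is unlabelled. The vertices of $T_0-r$ and the leaves incident with $E_0$ have distinct sums in $S_0$. The vertices of $B$ incident with $E_0$ have distinct sums too. Hence
\begin{equation}\label{Spread}
|\{v\in B:s_0(v)=p\}|\le203\quad\text{for every }p.
\end{equation}
For $v\in I$ put
\[ b_v=f(e_v),\qquad\alpha_v=s_0(v)-b_v,\qquad\beta_v=s_0(h(v))+b_v. \]
The numbers $\alpha_v$ are distinct, since $\alpha_v$ is recorded when $g_v$ is labelled. A \textit{request} consists of $c\in\{1,2\}$, relevant $x$ and $y$, a label $a\in[M]$, and an integer $a'$ with $|a'|\le3M^2$. It defines the quadruples
\[ Q_v=(x+cb_v,\ y-b_v,\ \alpha_v+a,\ \beta_v-a'),\qquad v\in I. \]

\begin{claim}\label{Reserve}
The process has an outcome such that, for every request and $j\in\{1,2\}$, there is a set of at least $\eta^3|I_j|/10$ vertices $v\in I_j$ with the following properties. The entries of each $Q_v$ lie in $R$ and are distinct, except possibly for the first and the fourth. No integer occurs in more than four of these quadruples.
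\end{claim}

\begin{proof}
Fix a request and consider three consecutive tests for $v\in I$.
\begin{enumerate}
\item When $g_v$ is labelled, test whether $\alpha_v+a\in R$. This function and the owner's sum have opposite slopes, so $(*)$ applies.
\item When $e_v$ is labelled, test whether $x+cb_v,\,y-b_v\in R$. Here $(*)$ applies unless $\alpha_v=x$.
\item When $e_{h(v)}$ is labelled, test whether $\beta_v-a'\in R$. Here $(*)$ applies unless $b_v=a'$.
\end{enumerate}
Each exception concerns at most one vertex.

Let $J$ be the union of the families in $I_j$ of size at most $\sqrt N$. None of them has parent $r$. Let $X_i$ count the vertices of $J$ passing the first $i$ tests, with $X_0=|J|$. The conditional expectations of the increments of $X_i$ add up to at least $(\eta/2)(X_{i-1}-1)$. The increments are bounded by $1$ for $i\le2$, and by the sizes of the families for $i=3$. The squares of these bounds add up to at most $N^{3/2}$. By Azuma's inequality, with probability $1-\exp(-\Omega(N^{1/10}))$,
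\[ X_i\ge(\eta/2)(X_{i-1}-1)-N^{4/5}\quad\text{for }i=1,2,3. \]
Then $X_3\ge(\eta/2)^3|J|-o(N)$.

For a family $J$ with $|J|>\sqrt N$ and parent $h$, omit the third test. Instead fix a relevant $t$ and add the condition $t+b_v\in R$ to the second test. This creates one more exception, $\alpha_v=t$. By Azuma's inequality, at least $(\eta/2)^2|J|-O(|J|^{2/3})$ vertices pass both tests, with probability $1-\exp(-\Omega(N^{1/6}))$. We take a union bound over all $t$, which covers $t=s_0(h)-a'$, and over all families and requests. Thus, with probability $1-o(1)$, for every request and each $j$ at least $\eta^3|I_j|/8-o(N)$ vertices $v\in I_j$ have $Q_v\in R^4$.

Next consider the five expressions
\[ \alpha_v-b_v,\quad\alpha_v-2b_v,\quad\beta_v,\quad\beta_v+b_v,\quad\alpha_v-\beta_v. \]
For each of them, the difference of its values at distinct $v,v'\in I$ is a non-constant affine function of the labels of $E_0$. For the first two it involves $f(g_v)$. For the last three it involves $b_v$ if $h(v)=h(v')$. Otherwise we are in case (B), and may assume that $h(v)$ is no deeper than $h(v')$. Then it involves the label of $e_{h(v)}$, an arc incident with none of $v,v',h(v')$.

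Considering the last label involved, we see that such a difference vanishes with probability at most $1/(\eta N)$. By Markov's inequality, with probability at least $1/2$ at most $15\gamma k_0/\eta$ pairs agree in one of the expressions. Fix an outcome with both properties, and ignore one vertex of each such pair.

On the remaining vertices the five expressions are injective, as are $b_v$, $\alpha_v$ and $\alpha_v+b_v$. So each coordinate of $Q_v$ is injective. Also, any two coordinates, other than the first and the fourth, agree for at most one $v$. The claim follows, as $\gamma\ll\theta\ll\eta$.
\end{proof}

\noindent\textit{A fractional labelling of $T_1$.}
Fix an outcome as in Claim~\ref{Reserve}. Let $\Lambda_1\subseteq\Lambda$ be the set of unused labels, so $|\Lambda_1|=k_1\ge N/2$.

A \textit{state} is a pair $(p,\chi)$ with $p$ relevant and $\chi=\pm1$. A \textit{rule} $\kappa$ assigns to each state a probability distribution $\kappa(p,\chi,\cdot)$ on $\Lambda_1$, with all probabilities at most $8/(\sigma N)$. A rule defines a random assignment of labels to $T_1$, with repetitions allowed. Process the vertices $v\ne r$ in a fixed order from the bottom up. When $v$ is reached, its state $(p,\chi)$ consists of its current sum and $\chi(v,e_v)$. Draw the label $\xi$ of $e_v$ from $\kappa(p,\chi,\cdot)$. The final sum of $v$ is then $p+\chi\xi$.

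Let $\pi_\kappa(p,\chi)$ be the expected number of vertices reached in state $(p,\chi)$. A vertex with a child is in a given state with probability at most $8/(\sigma N)$, as is seen from its last child. By~\eqref{Spread}, the function $\pi=\pi_\kappa$ satisfies
\begin{equation}\label{Admissible}
0\le\pi\le C:=211/\sigma,\qquad\sum_{p,\chi}\pi(p,\chi)=k_1.
\end{equation}
For any such $\pi$ and any rule $\kappa$, define the \textit{loads} of a label $\xi$ and of an integer $y$ by
\[ \ell(\xi)=\sum_{p,\chi}\pi(p,\chi)\kappa(p,\chi,\xi),\qquad
\ell'(y)=\sum_{p+\chi\xi=y}\pi(p,\chi)\kappa(p,\chi,\xi). \]
Writing $t^+=\max\{t,0\}$, define the \textit{excess}
\[ \operatorname{ex}(\pi,\kappa)=\sum_{\xi\in\Lambda_1}(\ell(\xi)-1)^++\sum_y\big(\ell'(y)-\mathbf 1_{S_1}(y)\big)^+. \]

\begin{claim}\label{Fractional}
There is a rule $\kappa$ with $\operatorname{ex}(\pi_\kappa,\kappa)\le N^{9/10}$.
\end{claim}

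\begin{proof}
The rules form a nonempty compact convex set, and $\pi_\kappa$ depends continuously on $\kappa$. The excess is continuous, and convex in its second argument. Thus the correspondence $\kappa\mapsto\{\kappa':\operatorname{ex}(\pi_\kappa,\kappa')\le N^{9/10}\}$ has a closed graph and convex values. By Kakutani's theorem it has a fixed point if its values are nonempty. It therefore suffices to find a rule of excess $O(N^{5/6})$ for any fixed $\pi$ satisfying~\eqref{Admissible}.

Choose a sign $\chi_0$ whose states have total mass $k\ge k_1/2$. Arrange them along the interval $(0,k]$ in increasing order of $p$, giving $(p,\chi_0)$ a segment of length $\pi(p,\chi_0)$. Let $\tau(p,\chi_0)$ be the average over this segment of the function equal to $-1$ on $(0,k/2]$ and to $1$ on $(k/2,k]$. Put $\tau=0$ for empty segments and for the other sign. With $\bar\xi$ the mean of $\Lambda_1$, set
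\[ \kappa_0(p,\chi,\xi)=\frac1{k_1}\Big(1+\tau(p,\chi)\,\chi\,\frac{\xi-\bar\xi}{2L}\Big),\qquad\xi\in[L]. \]
These numbers lie between $1/(2k_1)$ and $3/(2k_1)$. For each state they add up to $1$ over $\Lambda_1$, and they give every label load exactly $1$.

Let $\lambda(y)$ be the load of $y$ under $\kappa_0$ when all $\xi\in[L]$ are counted. Pair each point $u\in(0,k/2]$ with $u+k/2$. The corresponding values $p^-,p^+$ satisfy $p^+-p^-\ge k/(2C)-1\ge N/(10C)$. If both can reach $y$ with a label in $[L]$, the two corresponding values of $k_1\kappa_0$ add up to
\[ 2-\frac{p^+-p^-}{2L}\le2-\frac{\sigma}{60C}. \]
Otherwise the pair contributes at most $3/2$. Here we give the two points their own values $-1$ and $1$ of $\tau$, which is legitimate because $\kappa_0$ is affine in $\tau$. Integrating over $u$ and adding the states of the other sign, we get
\begin{equation}\label{Slack}
\lambda(y)\le1-\frac{\sigma}{240C}\le1-3\delta.
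\end{equation}

We now restrict the sums to $S_1$. For $\xi\in\Lambda_1$ put
\[ \kappa_1(p,\chi,\xi)=\kappa_0(p,\chi,\xi)\,\mathbf 1_{S_1}(p+\chi\xi)/\sigma_1. \]
Let $\psi=\mathbf 1_{S_1}-\sigma_1$. Suppose that $|A(p)|\le\pi(p,\chi)$ and $|A'(\xi)|\le1$. By the Cauchy--Schwarz inequality and Claim~\ref{Sets}(ii),
\[ \Big|\sum_p\sum_{\xi\in[L]}A(p)A'(\xi)\psi(p+\chi\xi)\Big|^2\le L\big(CNL+N^{8/3}\big)=O(N^{11/3}). \]
For each $\chi$, the function $k_1\pi\kappa_0$, restricted to $\Lambda_1$, is a sum of two products of the form $A(p)A'(\xi)$. We may also multiply $A$ or $A'$ by arbitrary signs. Hence, with $\ell$ computed from $\kappa_1$,
\begin{equation}\label{Marginals}
\sum_{p,\chi}\pi(p,\chi)\Big|\sum_{\xi\in\Lambda_1}\kappa_1(p,\chi,\xi)-1\Big|+\sum_{\xi\in\Lambda_1}|\ell(\xi)-1|=O(N^{5/6}).
\end{equation}

Since $\Lambda_1\subseteq S\cap[L]$, it follows from~\eqref{Slack} that under $\kappa_1$,
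\[ \ell'(y)\le\mathbf 1_{S_1}(y)\Big(1-\delta+\frac{Z_1(y)+Z_{-1}(y)}{\sigma_1}\Big), \]
where
\[ Z_\chi(y)=\sum_{\substack{p+\chi\xi=y\\ \xi\in[L]}}\pi(p,\chi)\kappa_0(p,\chi,\xi)\big(\mathbf 1_S(\xi)-\sigma\big). \]
Expand $\sum_yZ_\chi(y)^2$ as a sum over pairs $p,p'$. The pairs with $p=p'$ contribute $O(1)$ in total. For $p\ne p'$, the coefficient of $\pi(p,\chi)\pi(p',\chi)$ is zero unless $|p-p'|<L$. In that case it is a correlation sum as in Claim~\ref{Sets}(ii), with shifts $0$ and $\chi(p-p')$, weighted by a quadratic polynomial in $\xi$ whose maximum and total variation are $O(N^{-2})$. By partial summation it is $O(N^{-4/3})$. Thus $\sum_yZ_\chi(y)^2=O(N^{2/3})$. As $(t-\delta)^+\le t^2/\delta$, the integers $y$ contribute $O(N^{2/3})$ to the excess.

Finally, scale $\kappa_1(p,\chi,\cdot)$ down if its total exceeds $1$, and otherwise spread the missing mass uniformly over $\Lambda_1$. The entries are now at most $(3/\sigma+1)/k_1\le8/(\sigma N)$, so we obtain a rule. By~\eqref{Marginals}, its excess is $O(N^{5/6})$.
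\end{proof}

\begin{claim}\label{Almost}
The arcs of $T_1$ can be bijectively labelled with $\Lambda_1$ so that all but at most $5\varepsilon N$ vertices of $T_1$ have pairwise distinct sums lying in $S_1$.
\end{claim}

\begin{proof}
Repeatedly cut off a minimal rooted subtree with more than $1/\varepsilon$ vertices. The roots of these subtrees, together with $r$, form a set $U$ of at most $\varepsilon N+1$ vertices. Each component of $T_1-U$, called a \textit{piece}, has at most $1/\varepsilon$ vertices. Call a vertex of a piece \textit{ordinary} if it has no child in $U$. At most $2|U|$ vertices of $T_1$ are not ordinary.

We define a hypergraph on the disjoint union of the set of pieces, the set $\Lambda_1$ and the set of possible sums. Run the random assignment given by Claim~\ref{Fractional}. For a piece $P$, form the set consisting of $P$, the labels of the arcs $e_v$ with $v\in P$, and the sums of the ordinary vertices of $P$. These sums depend only on these labels. Disregard the outcomes in which two of the labels or two of the sums coincide; they have probability $O(1/N)$. Every other resulting set is an edge, weighted by its probability. Edges have size at most $1+2/\varepsilon$.

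Any two vertices of the hypergraph lie in edges of total weight $O(1/N)$. Indeed, each step yields a given label or a given sum with conditional probability $O(1/N)$. This settles the pairs containing a piece. Two prescribed values arise at different steps of a given piece with probability $O(N^{-2})$, and there are at most $N$ pieces. The expected number of steps yielding both the label $\xi$ and the sum $y$ is at most $\sum_\chi\pi_\kappa(y-\chi\xi,\chi)\cdot8/(\sigma N)=O(1/N)$.

Decrease the weights so that each label and each sum in $S_1$ has total weight at most $1$, and all other sums have weight $0$. By Claim~\ref{Fractional}, this costs at most $N^{9/10}$ in total. Theorem~\ref{KahnThm}, applied with accuracy $\varepsilon^2$, gives a matching covering all but at most $2\varepsilon^2N$ pieces. Label the covered pieces accordingly, and the other arcs arbitrarily with the remaining labels. The ordinary vertices of the covered pieces are as required.
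\end{proof}

\noindent\textit{Exchanges.}
We now have a labelling of $D$ in which all but at most $5\varepsilon N$ vertices have pairwise distinct sums outside $R$. Call an integer \textit{free} if it is not currently the sum of a vertex. After $j$ exchanges of two labels, at most $5\varepsilon N+4j$ elements of $R$ are not free.

Let $e$ be an arc with label $a$, head $z^+$ and tail $z^-$. Its \textit{standard request} is
\[ c=1,\qquad x=s(z^+)-a,\qquad y=s(z^-)+a,\qquad a'=a. \]
Suppose that $e_v$ has no end in common with $e$, still has label $b_v$, and its ends still have the sums given by $s_0$. After exchanging the labels of $e$ and $e_v$, the sums of $z^+,z^-,v,h(v)$ are the four entries of $Q_v$. The first and the fourth entry agree only if $z^+$ and $h(v)$ had equal sums before.

Let $H$ be the set of parents of $I_1$. We first remove all coincidences among the vertices outside $H$. In any such coincidence $s(u)=s(u')$, at least one of $u,u'$ lies in $T_1$. So some arc $e$ of $T_1$ is incident with exactly one of them. Apply Claim~\ref{Reserve} to its standard request. Choose $v\in I_1\setminus\{u,u'\}$, not used before, such that all entries of $Q_v$ are free, and exchange the labels of $e$ and $e_v$.

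The vertices outside $H$ whose sums change receive distinct free values among the first three entries of $Q_v$. Hence no new coincidence arises outside $H$, and $u,u'$ are separated. The number of distinct sums outside $H$ increases, so at most $5\varepsilon N$ exchanges are needed. At any time at most $105\varepsilon N+2$ candidates for $v$ are excluded, which is less than $\eta^3\theta k_0/10$. The required choice is therefore always possible. It remains to deal with $H$.

In case (B), no arc exchanged so far is incident with a vertex of $I_2$ or with the parent of one. While there is a coincidence $s(u)=s(u')$, choose an arc $e$ of $D$ incident with exactly one of $u,u'$. Use its standard request to choose $v\in I_2$ such that all entries of $Q_v$ are free, and neither $v$ nor $h(v)$ is $u$, $u'$, an end of $e$ or an end of a previously exchanged arc. Exchanging the labels of $e$ and $e_v$ creates no coincidence and separates $u,u'$. So at most $|H|\le2\theta k_0$ such exchanges are needed.

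To see that $v$ exists, let $d$ be the size of the smallest family in $I_1$. Families in $I_2$ have size at most $d$, and $d|H|\le2\theta k_0$. The number of excluded candidates is thus at most
\[ 4d|H|+4(25\varepsilon N+4|H|)\le41\theta k_0<\eta^3|I_2|/10. \]

In case (A) we have $H=\{h\}$, and at most one coincidence $s(z)=s(h)$ remains. If $(h,z)$ is rigid, we are done. Otherwise choose an arc $e$ of $D$ with $\chi(z,e)-\chi(h,e)\ne1$, and let $a$ be its label. We exchange the labels of $e$ and $e_v$ for an unused $v\in I_1$ other than $z$ and the ends of $e$. The sum of $h$ then changes by $(1+\chi(h,e))(b_v-a)$, so we modify the standard request as follows.
\begin{itemize}
\item If $h$ is not an end of $e$, take $a'=a+s_0(h)-s(h)$. The new sum of $h$ is the fourth entry.
\item If $h$ is the tail of $e$, no modification is needed, as its sum does not change.
\item If $h$ is the head of $e$, take $c=2$ and $x=s(h)-2a$. Its new sum is the first entry.
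\end{itemize}
As before, Claim~\ref{Reserve} provides such a $v$ with all entries of $Q_v$ free, and no new coincidence arises. The difference $s(z)-s(h)$ becomes $(\chi(z,e)-\chi(h,e)-1)(b_v-a)\ne0$. This proves Theorem~\ref{Weighted}.
\end{proof}

\section{General graphs}\label{SecGeneral}

If almost all arcs are pendant, the leaves may occupy almost all of $[m]$, and the set $S$ becomes too sparse for the argument above. We then replace most pendant arcs by weights.

A \textit{bundle} is the set of all pendant arcs with a given inner end and a given direction at that end. Throughout this section, $D$ is a connected oriented graph with $m$ arcs and $N$ inner vertices. It has at most $2N$ bundles.

\begin{lemma}\label{ManyInner}
There is $N_1$ such that $D$ is antimagic whenever $N\ge N_1$.
\end{lemma}

\begin{proof}
Let $N_1$ be large, and at least the number $N_0$ from Theorem~\ref{Weighted} for $\sigma_0=10^{-5}$. Let $m'\ge N-1$ be the number of non-pendant arcs. If $m\le10^5m'$, we apply Theorem~\ref{Weighted} and Observation~\ref{Rigid} with $w=0$. Otherwise let $q$ be the largest odd integer not exceeding $m/(20m')$, and put $M=\lfloor m/q\rfloor$. Then
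\[ q\ge4999,\qquad20m'\le M\le21m',\qquad N\le M/19. \]

Choose $\lceil(m-M)/2\rceil$ disjoint pairs of arcs, each within a bundle, leaving at least one arc of every bundle unpaired. This is possible because $m'+4N<M$. Let $d(v)\ge1$ be the number of unpaired arcs at an inner vertex $v$. These numbers add up to at most $2M$. Some bundle $B$, with inner end $u$, has at least $2q+20d(u)$ paired arcs, since $4qN+80M<m-M$. If $m-M$ is odd, release one paired arc of $B$. Call the $m-M$ remaining paired arcs \textit{passive}, and the other $M$ arcs \textit{active}. If $d$ active arcs are incident with $u$, then $d\le2d(u)$, so $B$ has at least $q+10d$ passive arcs.

The passive arcs receive the labels not divisible by $q$. Put the $m-qM$ labels exceeding $qM$ on $B$. As $(q-1)M$ is even, the other passive arcs can again be split into pairs within bundles, at least $5d$ of which lie in $B$. Assign to these pairs the pairs of labels
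\[ \{iq+j,\ (i+1)q-j\},\qquad0\le i<M,\quad1\le j\le(q-1)/2. \]
The passive arcs then contribute a multiple of $q$ to the sum of every inner vertex other than $u$.

We can make this assignment so that $|s(u)|>m$, however the active arcs are labelled. If $B$ has more than $0.9m$ passive arcs, this is automatic, because $(0.9m)^2/2-0.1m^2>m$. Otherwise at least $5M\ge5d$ pairs of arcs lie outside $B$. Put the $5d$ pairs of labels with the smallest sums in $B$, and the $5d$ with the largest sums outside $B$. The former have sums below $m/4$, and the latter above $3m/2$. Interchanging the two groups changes the passive contribution at $u$ by at least $5dm>2(d+1)m$; pairs in the opposite bundle at $u$ only increase this change. In one of the two assignments, the contribution therefore exceeds $(d+1)m$ in absolute value, as required.

The active arcs form a connected oriented graph with the same inner vertices as $D$. For each inner $v$, let $w(v)$ be its passive contribution divided by $q$ and rounded down. Apply Theorem~\ref{Weighted} to the active graph and multiply the resulting labels by $q$. In the labelling of $D$ so obtained, the vertices of the active graph have distinct sums, except possibly for pairs which are rigid in that graph.

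Both members of such a pair are inner, since otherwise all active arcs but one would have a common end, giving $N\le3$. As every bundle has an active arc, the pair is rigid in $D$ too. Its sums then differ by Observation~\ref{Rigid}.

Finally, the leaves of the passive arcs have distinct sums, which lie in $[-m,m]$ and are not divisible by $q$. No vertex of the active graph has such a sum.
\end{proof}

\begin{lemma}\label{FewInner}
For every $N\ge1$ there is $m_0$ such that $D$ is antimagic whenever it has $N$ inner vertices and $m\ge m_0$.
\end{lemma}

\begin{proof}
Call the non-pendant arcs \textit{special}, and let $k$ denote the current number of special arcs. As long as some bundle of non-special arcs has fewer than $20N^3(k+1)$ arcs, declare its arcs special. The final value of $k$ is bounded in terms of $N$. So for large $m$ some bundles remain, and we call them \textit{large}. Reversing all arcs if necessary, we assume that the arcs of some large bundle $B^*$ enter their leaves. An inner vertex is \textit{heavy} if it has a large bundle. Let $W$ be the set of the other inner vertices. All arcs incident with $W$ are special.

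We first label the special arcs so that every vertex of $W$ has a sum which is negative or greater than $m$. Consider a strong component contained in $W$ which no arc leaves. It has a vertex with two entering arcs. This is clear if it is a single vertex, and otherwise we take the head of an arc entering it from outside. In each such component choose one such vertex, a \textit{collector}, and call two of its entering arcs \textit{high}. No high arc leaves a collector.

Each remaining $v\in W$ has a directed path to a collector or to a vertex outside $W$. Let $o(v)$ be the first arc of a shortest such path. List the special arcs which are not high, beginning with those not of the form $o(v)$, and continuing with the arcs $o(v)$ in non-increasing order of the lengths of the paths. If $o(v)$ is not high, it is listed after all arcs entering $v$.

Put $Q=4k^2+1$. Choose the label of the $i$th listed arc from $[3^iQ,3^iQ+Q)$, and that of the $j$th high arc from $(m-jQ,m-(j-1)Q]$, independently and uniformly. Each label in the list exceeds the total of the earlier ones. Hence, for large $m$, collectors have sums greater than $m$ and the other vertices of $W$ have negative sums.

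There are at most $2k$ vertices which lie in $W$ or are leaves of special arcs. The sums of any two of them differ by a nonzero linear form in the chosen labels, so they coincide with probability at most $1/Q$. Fix a choice in which all these sums are distinct. Whenever $v\in W$ and $-s(v)$ is an unused label, put this label on $B^*$. No leaf can now get the same sum as a vertex of $W$.

The sums of vertices which are not heavy will lie in $[-(k+1)m,(k+1)m]$. It thus suffices to complete the labelling so that all the expressions $s(u)$ and $s(u)-s(u')$, for distinct heavy $u,u'$, lie outside this interval. There are at most $N^2$ such expressions. In each of them, the coefficients of the non-special labels are constant on every large bundle and are not all zero. If they are all equal, the expression has absolute value $m^2/2-O(m)$, as desired. Otherwise two large bundles have different coefficients.

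Put $J=5N^2(k+1)$. For every two large bundles, set aside $J$ pairs of unlabelled arcs, each with one arc in either bundle. The bundles are large enough for all these pairs to be disjoint. Give each pair one unused label below $m/4$ and one above $3m/4$, and label all other arcs arbitrarily. For every two large bundles, choose $j\in\{0,\ldots,J\}$ independently and uniformly. The first $j$ of their pairs have the greater label in the first bundle, and the others in the second.

An expression with different coefficients on these two bundles is monotone in $j$, with steps of at least $m/2$. It therefore lies in the forbidden interval with probability at most $5(k+1)/(J+1)<N^{-2}$. Hence some choice works for all the expressions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Apply Lemma~\ref{ManyInner} if $N\ge N_1$. For the finitely many smaller values of $N$ apply Lemma~\ref{FewInner}, noting that a connected graph of order $n$ has at least $n-1$ edges.
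\end{proof}

\section{Concluding remarks}

Theorem~\ref{Main} leaves Conjecture~\ref{ConjHMS} and Problem~\ref{ProbHMS} open for finitely many graphs. We have not estimated $n_0$. It depends on the constant in Theorem~\ref{KahnThm}, and any value obtained from our proof would be far beyond the reach of a computer search.

Theorem~\ref{Weighted} with $\sigma_0=1$ gives more than was asked for graphs without leaves. A large connected oriented graph of minimum degree at least $2$ has a labelling with distinct sums for every choice of integer weights if and only if it has no rigid pair. The necessity follows from Observation~\ref{Rigid}. We do not know the corresponding characterisation when leaves are present and carry weights.

Finally, Theorem~\ref{Repeats} requires neither connectivity nor large order. Its constant $200$ has not been optimised, while the directed triangle shows that it cannot be smaller than $2$. It would be interesting to know whether $2$ is the correct value.

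\end{document}
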